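# A short proof of the Jaimungal–Kreinin–Valov theorem on Brownian first passage times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaimungal, Kreinin and Valov proved that the law of the first passage time of Brownian motion to a curve satisfies a continuum of Volterra equations with parabolic cylinder kernels. They also proved that, for smooth curves, the first passage density is the unique continuous solution. We give a short, self-contained proof of both statements. The equations follow from one use of the strong Markov property and differentiation. Uniqueness follows from the same equations applied to the time-reversed curve. This uniqueness argument works for every continuous curve and uses only one equation of the family.

## 1. Introduction

Let $W$ be a standard Brownian motion with $W_0=0$, and let $b:(0,\infty)\to\mathbb R$ be continuous. Put
$$\tau=\inf\{t>0:W_t\le b(t)\},\qquad F(t)=P(\tau\le t).$$
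As in [JKV], the boundary of a first passage problem is always assumed *regular*, meaning that $P(\tau=0)=0$. Then $W_\tau=b(\tau)$ a.s. on $\{\tau<\infty\}$. In particular $P(\tau=t)\le P(W_t=b(t))=0$, so $F$ has no atoms.

Let $D_p$ be the parabolic cylinder function, and set
$$K_p(r,x)=\frac{e^{-x^2/4r}\,D_p(x/\sqrt r)}{\sqrt{2\pi}\;r^{(p+1)/2}},\qquad r>0,\quad x,p\in\mathbb R .$$
Thus $K_0(r,\cdot)$ is the $N(0,r)$ density, and $K_1(r,x)=(x/r)K_0(r,x)$.

**Main Theorem** ([JKV, Theorems 2 and 3]).

**(A)** *For all $p\in\mathbb R$, $t>0$ and $y<b(t)$,*
$$K_p(t,-y)=\int_0^tK_p\bigl(t-s,\,b(s)-y\bigr)\,F(ds).\tag{1}$$

**(B)** *Suppose that $b$ is $C^1$ on $(0,T]$, and that $|b'(t)|=O(t^{-\epsilon})$ as $t\downarrow0$ for some $0<\epsilon<1/2$. Then $\tau$ has a continuous density $f$ on $[0,T]$, and $f$ is the unique continuous solution of the equations*
$$K_p\bigl(t,-b(t)\bigr)=\int_0^tK_p\bigl(t-s,\,b(s)-b(t)\bigr)f(s)\,ds,\qquad 0<t\le T,\tag{2}$$
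*where $p<1$.*

### Previous work

**The equations.** The case $p=0$ of (1) goes back to Fortet [F]. Peskir [P] obtained the integer orders by differentiating and integrating a master equation.

For general $p$ and a moving boundary, the only proof I know is that of [JKV]. It shows that $K_p(t-s,W_s-y)$ is a martingale, applies optional stopping, and estimates the limit $s\uparrow t$. A separate lemma handles $b(0+)=-\infty$ under a monotonicity assumption. That paper also notes that the kernels with $p<0$ are Gaussian mixtures, but that it is not apparent how this applies to $p>0$. Veestraeten [V] derived an Ornstein–Uhlenbeck analogue for constant boundaries by Laplace inversion, and checked it numerically for moving ones.

**Uniqueness.** For $-1<p<1$, the proof in [JKV] applies an Abel transform in time and differentiates the resulting singular kernel. It then invokes the theory of Volterra equations of the second kind. For $p\le-1$ it appeals to uniqueness of the Mellin transform, which uses a continuum of orders at once.

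Later work on related first-kind equations also uses the theory of Abel-type equations in time. See [TM] for Hölder boundaries of exponent above $1/2$, and [DKS] for $C^1$ boundaries.

**The density.** The existence of a continuous density is quoted in [JKV] from [P]; see also [RSS]. Lee [L] proved it for Hölder boundaries of exponent above $1/2$. His proof uses the Dirichlet problem for the heat equation, jump relations and an approximation of the initial condition.

### What is new

1. **A two-paragraph proof of (A)** (Section 3). It combines the Gaussian mixtures of [JKV] with Peskir's differentiation, since every real order is a negative order plus a nonnegative integer. It needs no optional stopping, no limit $s\uparrow t$, and no monotonicity near $0$.

2. **A different proof of uniqueness** (Section 4). This is the main contribution. The boundary is never differentiated and its modulus of continuity is never used. We obtain the following stronger statement.

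   **Theorem U.** *Let $b:[0,T]\to\mathbb R$ be any continuous function, and fix a single $p<1$. If $g$ is bounded and measurable and*
   $$\int_0^tK_p\bigl(t-s,\,b(s)-b(t)\bigr)g(s)\,ds=0\qquad(0<t\le T),\tag{3}$$
   *then $g=0$ almost everywhere.*

3. **A direct derivation of the continuous density from (1)** (Section 5). The statement is Lee's. We include a short proof so that no theorem on first passage times has to be quoted.

The use of time reversal is in the spirit of Hunt's switching identity [H]. The device of showing that a heat potential vanishes across the curve and then integrating it over space appears in [L], where the maximum principle is used.

## 2. The kernel

We use three textbook facts [GR, §§9.241, 9.246, 9.247]:

- $D_p(z)=\dfrac{e^{-z^2/4}}{\Gamma(-p)}\displaystyle\int_0^\infty e^{-zu-u^2/2}u^{-p-1}\,du$ for $p<0$.
- $\bigl(e^{-z^2/4}D_p(z)\bigr)'=-e^{-z^2/4}D_{p+1}(z)$.
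- $D_p(z)=O(z^pe^{-z^2/4})$ as $z\to+\infty$, and $D_p(z)=O(|z|^{-p-1}e^{z^2/4})$ as $z\to-\infty$.

For $p<0$ put $h_p(z)=|z|^{-p-1}/\Gamma(-p)$ if $z<0$, and $h_p(z)=0$ otherwise. After scaling, the three facts give
$$K_p(r,x)=E\,h_p(x+W_r)\qquad(p<0),\tag{K1}$$
$$\partial_xK_p=-K_{p+1},\tag{K2}$$
$$|K_p(r,x)|\le C_p\,\bigl(|x|+\sqrt r\bigr)^{-p-1}e^{-x_+^2/4r},\tag{K3}$$
where $x_+=\max(x,0)$. In particular, $|K_p(r,x)|\le C_p\,r^{-(p+1)/2}$ when $p\ge-1$.

For uniqueness we also need
$$K_{p-a}(r,x)=\frac1{\Gamma(a)}\int_0^\infty\theta^{a-1}K_p(r,x+\theta)\,d\theta\qquad(a>0,\ p\in\mathbb R).\tag{K4}$$
For $p<0$, the same identity for $h_p$ is the beta integral, so (K4) follows from (K1) and Tonelli's theorem. Differentiation in $x$, justified by (K3), then passes from $p$ to $p+1$.

## 3. The equations

**Proof of (A).** Let $p<0$ and $y\le b(t)$. The nonnegative variable $h_p(W_t-y)$ vanishes unless $W_t<b(t)$, and in that case $\tau<t$. By (K1) and the strong Markov property at $\tau$,
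$$K_p(t,-y)=E\bigl[h_p(W_t-y);\ \tau<t\bigr]=E\bigl[K_p(t-\tau,\,b(\tau)-y);\ \tau<t\bigr].$$
This is (1), and the integral converges absolutely.

Now let $p\ge0$, and assume (1) for the order $p-1$ and all $y<b(t)$. Fix $y_0<b(t)$. Since $b$ is continuous at $t$, the quantity $|b(s)-y|+\sqrt{t-s}$ is bounded away from $0$ for $0<s<t$ and $y\le y_0$. By (K3), $K_p(t-s,b(s)-y)$ is bounded on this set. We may therefore differentiate the equation of order $p-1$ in $y$ under the integral sign. By (K2), the result is the equation of order $p$. Induction covers every real $p$. ∎

**Lemma 1.** *Let $p<1$. Then (1) holds with $y=b(t)$ for almost every $t>0$. It does so for every $t\in(0,T]$ if $p<0$, or if $F$ has a bounded density on $[0,T]$.*

*Proof.* The case $p<0$ was just proved. Let $0\le p<1$. By (K3) and dominated convergence, we may let $y\uparrow b(t)$ in (1) whenever
$$J(t):=\int_0^t(t-s)^{-(p+1)/2}F(ds)<\infty .$$
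Since $(p+1)/2<1$, Tonelli's theorem shows that $J$ is locally integrable, hence finite almost everywhere. If $F$ has a bounded density on $[0,T]$, then $J$ is finite on all of $(0,T]$. ∎

## 4. Uniqueness

**Proof of Theorem U.** For $q<1$, $0<t\le T$ and $y\in\mathbb R$, put
$$V_q(t,y)=\int_0^tK_q\bigl(t-s,\,b(s)-y\bigr)g(s)\,ds .$$
The hypothesis says that $V_p(t,b(t))=0$ for all $t$. We show that $V_0$ vanishes identically.

Let $\gamma_q=\max\{0,(q+1)/2\}<1$. By (K3), for each $M$ there is a constant $C$ such that
$$|K_q(r,x)|\le C\,r^{-\gamma_q}e^{-x}\qquad(0<r\le T,\ x\ge-M).$$
This bound justifies the uses of Fubini's theorem in Steps 1 and 2. It also shows that $V_q(t,\cdot)$ is continuous and, with (K2), that $\partial_yV_{q-1}=V_q$.

**Step 1: $V_p=0$ below the curve.** Fix $t$ and $y<b(t)$. Define the reversed boundary
$$\tilde b(r)=y-b(t-r),\qquad 0\le r\le t,$$
and extend it as a constant for $r>t$. It is regular because $\tilde b(0)<0$. Let $\tilde F$ be its first passage law. Lemma 1, applied to $\tilde b$ at time $t-s$, says that for almost every $s\in(0,t)$,
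$$K_p\bigl(t-s,\,b(s)-y\bigr)=\int_0^{t-s}K_p\bigl(t-r-s,\,b(s)-b(t-r)\bigr)\,\tilde F(dr).$$
Multiply by $g(s)$, integrate over $s$, and exchange the integrals:
$$V_p(t,y)=\int_0^tV_p\bigl(t-r,\,b(t-r)\bigr)\,\tilde F(dr)=0.\tag{4}$$

**Step 2: $V_0=0$ below and on the curve.** Choose an integer $n\ge0$ with $a:=p+n>0$. For $y<b(t)$, (K4) and Step 1 give
$$V_{-n}(t,y)=\frac1{\Gamma(a)}\int_0^\infty\theta^{a-1}V_p(t,y-\theta)\,d\theta=0 .$$
Differentiating $n$ times in $y$ gives $V_0(t,y)=0$ for $y<b(t)$. By continuity, $V_0(t,b(t))=0$ as well.

**Step 3: $V_0=0$ above the curve.** The kernel $K_0$ is even in $x$. So by Step 2, hypothesis (3) holds for the curve $-b$ with order $0$ and the same $g$. Step 1, applied to that curve and order, gives $V_0(t,y)=0$ for $y>b(t)$.

Finally, $K_0(r,\cdot)$ is a probability density. Hence, for every $t\in(0,T]$,
$$\int_0^tg(s)\,ds=\int_{\mathbb R}V_0(t,y)\,dy=0 ,$$
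and $g=0$ almost everywhere. ∎

## 5. The density, and the proof of (B)

**Lemma 2.** *Suppose that $b$ is Hölder continuous on $[0,T]$ with exponent $\alpha\in(1/2,1]$, and that $b(0)<0$. Then $F$ has a continuous density on $[0,T]$.*

*Proof.* Put $\beta=\alpha-1/2>0$, and let $Z$ be a standard normal variable independent of $W$. For $\eta>0$, the function $K_1(\cdot,\eta)$ is the density of $\eta^2/Z^2$. So $\tau+\eta^2/Z^2$ has, on $(0,\infty)$, the density
$$f_\eta(t)=\int_0^tK_1(t-s,\eta)\,F(ds).$$
Equation (1) with $p=1$ and $y=b(t)-\eta$ can be rewritten as
$$f_\eta(t)=K_1\bigl(t,\eta-b(t)\bigr)-\int_0^t\Bigl[K_1\bigl(t-s,\eta+b(s)-b(t)\bigr)-K_1(t-s,\eta)\Bigr]F(ds).$$

By (K3) and $b(0)<0$, the first term is bounded uniformly in $t\in(0,T]$ and $\eta>0$. By (K2), (K3) and the mean value theorem, the bracket is at most
$$C_2\,|b(s)-b(t)|\,(t-s)^{-3/2}\le C(t-s)^{\beta-1}$$
in absolute value. The function $t\mapsto\int_0^t(t-s)^{\beta-1}F(ds)$ is integrable on $(0,T)$, by Tonelli's theorem.

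Let $\eta\downarrow0$, and recall that $K_1(r,0)=0$. Dominated convergence, first in $s$ and then in $t$, shows that $f_\eta$ converges almost everywhere and in $L^1(0,T)$ to
$$f(t)=\psi(t)-\int_0^tK_1\bigl(t-s,\,b(s)-b(t)\bigr)F(ds),\qquad \psi(t):=K_1\bigl(t,-b(t)\bigr).$$
Also $\int_0^tf_\eta=P(\tau+\eta^2/Z^2\le t)\to F(t)$. Hence $f$ is a density of $F$ on $[0,T]$, and $f=\psi-Rf$ almost everywhere, where
$$Rv(t)=\int_0^tK_1\bigl(t-s,\,b(s)-b(t)\bigr)v(s)\,ds .$$
(This is the second-kind equation of [RSS].)

Since $b(0)<0$, the function $\psi$ is continuous on $[0,T]$ once we set $\psi(0)=0$. The kernel of $R$ is continuous for $s<t$ and bounded in absolute value by $C(t-s)^{\beta-1}$. The substitution $s=tu$ and dominated convergence show that $R$ preserves $C[0,T]$. By the beta integral, on both $C[0,T]$ and $L^1(0,T)$,
$$\|R^n\|\le\frac{\bigl(C\,\Gamma(\beta)T^\beta\bigr)^n}{\Gamma(n\beta+1)} .$$
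These bounds are summable. Therefore $f=\sum_{n\ge0}(-R)^n\psi$ almost everywhere, and this is a uniformly convergent series of continuous functions. ∎

**Proof of (B).** Integrating $|b'(t)|\le Ct^{-\epsilon}$ shows that $b$ extends to a Hölder function on $[0,T]$ with exponent $1-\epsilon>1/2$. If $b(0)\ge0$, then
$$F(t)\ge P\bigl(W_t\le b(t)\bigr)\ge P\bigl(W_1\le-C't^{1/2-\epsilon}\bigr)\longrightarrow\tfrac12\qquad(t\downarrow0),$$
which contradicts regularity. So $b(0)<0$, and Lemma 2 gives a continuous density $f$. By Lemma 1, $f$ satisfies (2) for every $p<1$.

If a continuous function $f_1$ satisfies (2) for even one $p<1$, then Theorem U applied to $g=f-f_1$ gives $f_1=f$. ∎

This completes the proof of the Main Theorem.

## 6. Complements

These remarks are not needed for the proofs above.

**The equation on the curve at a given time.** Corollary 1 of [JKV] gives (1) at $y=b(t)$ in three cases:

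- $p\le-1$ and $b$ continuous;
- $-1<p\le0$ and $b$ differentiable;
- $0<p<1$ and $b$ continuously differentiable.

Lemma 1 covers all $p<0$ with continuity alone. For $0\le p<1$, it suffices that $b(s)-b(t)=o(\sqrt{t-s})$ as $s\uparrow t$, at the one time $t$ in question.

To see this, use the recurrence $D_p(z)=zD_{p-1}(z)+(1-p)D_{p-2}(z)$ [GR, §9.247]. Since $D_q>0$ for $q<0$, it shows that $D_p>0$ on $[0,\infty)$, and hence on $[-\delta,\infty)$ for some $\delta>0$. Choose $t_0\in(0,t)$ such that $|b(s)-b(t)|\le\delta\sqrt{t-s}$ on $[t_0,t]$.

For $y<b(t)$, the integrand in (1) is positive on $[t_0,t)$. By (K3), the left side and the integral over $(0,t_0)$ are bounded uniformly in $y$. Letting $y\uparrow b(t)$, Fatou's lemma gives
$$\min_{|z|\le\delta}K_p(1,z)\int_{t_0}^t(t-s)^{-(p+1)/2}F(ds)<\infty .$$
Thus $J(t)<\infty$, and the proof of Lemma 1 applies.

**Integrable solutions.** If $b$ is Hölder with exponent above $1/2$, Theorem U holds for all $g\in L^1(0,T)$, with (3) assumed only for almost every $t$.

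Indeed, $\tilde F$ then has a bounded density by Lemma 2. This justifies Fubini's theorem in (4) and makes null sets of times irrelevant there. Step 2 is valid whenever $\int_0^t(t-s)^{-\max(\gamma_p,1/2)}|g(s)|\,ds<\infty$, which holds for almost every $t$. Step 3 and the conclusion follow as before. So in (B), $f$ is also the only integrable solution of any one of the equations (2), up to null sets.

**The endpoint $p=1$.** Neither (2) nor Theorem U extends to $p=1$. For a constant boundary $b<0$, the kernel $K_1(t-s,0)$ vanishes identically, while $K_1(t,-b)>0$.

## References

[DKS] J. Detemple, Y. Kitapbayev and D. Shabalin, *On the first hitting time problems for diffusion processes: local time-space approach*, arXiv:2608.13732 (2026).

[F] R. Fortet, *Les fonctions aléatoires du type de Markoff associées à certaines équations linéaires aux dérivées partielles du type parabolique*, J. Math. Pures Appl. 22 (1943), 177–243.

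[GR] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 6th ed., Academic Press, 2000.

[H] G. A. Hunt, *Some theorems concerning Brownian motion*, Trans. Amer. Math. Soc. 81 (1956), 294–319.

[JKV] S. Jaimungal, A. Kreinin and A. Valov, *Integral equations and the first passage time of Brownian motions*, arXiv:0902.2569 (2009).

[L] J. Lee, *First passage time densities through Hölder curves*, ALEA Lat. Am. J. Probab. Math. Stat. 15 (2018), 837–849.

[P] G. Peskir, *On integral equations arising in the first-passage problem for Brownian motion*, J. Integral Equations Appl. 14 (2002), 397–423.

[RSS] L. M. Ricciardi, L. Sacerdote and S. Sato, *On an integral equation for first-passage-time probability densities*, J. Appl. Probab. 21 (1984), 302–314.

[TM] T. Taillefumier and M. O. Magnasco, *A phase transition in the first passage of a Brownian process through a fluctuating boundary: implications for neural coding*, arXiv:1206.6129 (2012).

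[V] D. Veestraeten, *A new integral equation for the first passage time density of the Ornstein–Uhlenbeck process*, arXiv:1908.02071 (2019).
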